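\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,xcolor}
\usepackage[letterpaper,margin=1.25in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\definecolor{darkred}{rgb}{0.7,0,0}
\newcommand{\defn}[1]{{\color{darkred}\emph{#1}}}
\newcommand{\row}{\mathsf{row}}
\newcommand{\cell}{\mathsf{cell}}
\newcommand{\bit}{\mathsf{bit}}
\newcommand{\tg}{\mathsf{tag}}

\title{Idempotency languages and the one-way Burnside problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
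The idempotency language of a word $w$ consists of all words obtained from $w$ by repeatedly replacing a factor $t^m$ by $t^n$. If $3\leqslant m<n$ and replacements are allowed in both directions, the resulting language is always regular, by the solution of Brzozowski's problem for free Burnside semigroups. For replacements in one direction over two letters, Leupold left the question of regularity open in the range $2\leqslant m<n$. We settle all of these cases. For every $2\leqslant m<n$ we construct a binary word for which it is undecidable whether its idempotency language meets a given regular language. In particular, the idempotency language is not regular, context-free, multiple context-free or indexed. We also show that it is NP-complete. The proofs rest on a pair of words with two different minimal common descendants.
\end{abstract}

\maketitle

\section{Introduction}

Tandem duplication is the operation on words which picks a factor $t$ and replaces it by $tt$. Starting from a single word and duplicating in all possible ways produces a language. Over two letters this language is always regular~\cite{BV.1992,DMP.1999}, and over three letters it need not be~\cite{ER.1984,Wang.2000}. Computing the least number of duplications leading from one word to another is NP-hard~\cite{LZZ.2020}.

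Leupold~\cite{Leupold.2007} placed duplication in the family of rules $t^m\to t^n$ and called the languages generated from a single word \defn{idempotency languages}. For $m\geqslant n$ they are finite, for $m=0$ the rule inserts powers, and for $m=1$ it makes copies. For $2\leqslant m<n$ the rule can only lengthen a repetition that is already present. In~\cite{Leupold.2008} he studied for which parameters the idempotency languages over one or two letters are regular. The cases $2\leqslant m<n$ over two letters remained open.

In this range there is good reason to expect regularity. If the rule may be used in both directions, the language of a word is its class in the free Burnside semigroup satisfying $t^m=t^n$. Brzozowski~\cite{Brzozowski.1980} asked whether these classes are regular when $n=m+1$. Work of de Luca and Varricchio~\cite{LV.1992}, McCammond~\cite{McCammond.1991}, do Lago~\cite{Lago.1996} and Guba~\cite{Guba.1993} showed that they are regular for all $3\leqslant m<n$; see the survey~\cite{LS.2001}. The two-way problem for $t^2=t^3$ is still open (see~\cite{PS.2011}), and we do not settle it here.

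We show that the one-way problem has the opposite answer. For every $2\leqslant m<n$ there is a binary word whose idempotency language is NP-complete and has an undecidable intersection problem with regular languages (Theorem~\ref{theorem.main}). Hence it cannot be described by any kind of grammar for which this intersection problem is decidable. Two letters are optimal.

The reason is that a word can be forced to make a choice before one of its repetitions becomes available. Two different words must first be rewritten to a common descendant, and only then can that descendant be copied. We exhibit two words with two different minimal common descendants, which serve as the values of a bit. Nesting this pair inside two further repetitions gives a word which guesses a string of bits and makes any number of copies of it. Each copy can then forget some of the bits and be tested on the others. To prevent unwanted rewriting during the tests we use square-free words. This is a known device; Hor\v{c}\'ik~\cite{Horcik.2015} used it for the word problem of residuated lattices satisfying inequalities between powers. The passage to two letters uses a morphism of Brandenburg~\cite{Brandenburg.1983}, and we prove the property of it that we need.

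\medskip

The general constructions are in Section~\ref{section.expansions}. We introduce the derivation order (Section~\ref{section.order}), follow the factors between separators through a derivation (Section~\ref{section.fields}), and describe how copies are made (Section~\ref{section.copies}). We then construct bits (Section~\ref{section.bits}), assemble them into rows (Section~\ref{section.rows}), and encode an arbitrary alphabet by two letters (Section~\ref{section.binary}). In Section~\ref{section.applications} these tools are applied to Post's correspondence problem (Section~\ref{section.post}) and to satisfiability (Section~\ref{section.sat}). The main theorem follows in Section~\ref{section.main}.

\section{Expansion of powers}
\label{section.expansions}

Throughout we fix integers $2\leqslant m<n$ and set $d=n-m$. Note that $n\geqslant 3$.

\subsection{The derivation order}
\label{section.order}

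Let $A$ be a finite alphabet and let $A^\star$ be the free monoid on $A$, with empty word $\varepsilon$. A word is \defn{square-free} (resp.\ \defn{cube-free}) if it has no factor $t^2$ (resp.\ $t^3$) with $t\neq\varepsilon$. We use two theorems of Thue~\cite[Chapter 2]{Lothaire.1983}. The Thue--Morse word $\tau_1\tau_2\tau_3\ldots=01101001\ldots$ is cube-free. The infinite fixed point $123132123213\ldots$ of the morphism
\begin{equation}
\label{equation.mu}
\mu(1)=123,\qquad \mu(2)=13,\qquad \mu(3)=2
\end{equation}
is square-free.

\begin{definition}[Idempotency language]
We write $u\to v$ if $u=xt^mz$ and $v=xt^nz$ for some $x,z\in A^\star$ and $t\neq\varepsilon$. This is an \defn{expansion} with \defn{root} $t$. Let $\preceq$ be the reflexive and transitive closure of $\to$, and let $\sim$ be the equivalence relation generated by $\to$. If $u\preceq v$, we call $v$ a \defn{descendant} of $u$. The \defn{idempotency language} of $w$ is
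\[
\mathcal{L}(w)=\{v\in A^\star\mid w\preceq v\}.
\]
\end{definition}

Both $\preceq$ and $\sim$ are compatible with concatenation. They are also preserved by every morphism of free monoids, including the erasing ones. An expansion does not change the first letter, the last letter, or the set of letters of a word. Furthermore,
\begin{equation}
\label{equation.powers}
t^i\preceq t^j \qquad\text{if $m\leqslant i\leqslant j$ and $i\equiv j \pmod d$.}
\end{equation}

\begin{remark}
\label{remark.rare}
Suppose the root of an expansion contains the letter $c$. Then $c$ occurs at least $m$ times before the expansion and at least $n$ times after it, and its number of occurrences grows by a positive multiple of $d$. So if $u\preceq v$, and $c$ occurs fewer than $m$ times in $u$ or fewer than $n$ times in $v$, then no root in the derivation contains $c$. In this case we may cut $u$ and $v$ at the occurrences of $c$, and each piece of $v$ is a descendant of the corresponding piece of $u$.
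\end{remark}

\begin{lemma}
\label{lemma.prefix}
If $u\sim v$, then $u$ and $v$ have the same square-free prefixes. If moreover $u$ is square-free, then $u=v$.
\end{lemma}

\begin{proof}
A square-free prefix of $xt^mz$ or of $xt^nz$ is a prefix of $xt^2$, and hence of both words. A square-free word has neither of these two forms.
\end{proof}

\subsection{Fields}
\label{section.fields}

Fix a letter $\#$. A word ending in $\#$ can be written uniquely as $u=u_1\#u_2\#\cdots u_N\#$, where no $u_p$ contains $\#$. We call $u_1,\ldots,u_N$ the \defn{fields} of $u$.

\begin{lemma}
\label{lemma.fields}
Suppose that $u=u_1\#\cdots u_N\#\preceq v=v_1\#\cdots v_{N'}\#$. Then there are integers $s_1,\ldots,s_{N'}$ with $0\leqslant s_p\leqslant N'-N$ and $1\leqslant p-s_p\leqslant N$, such that
\[
u_{p-s_p}\preceq v_p\qquad\text{for all $1\leqslant p\leqslant N'$.}
\]
If $N'=N+d$, they can be chosen so that $s_1\leqslant s_2\leqslant\cdots\leqslant s_{N'}$.
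\end{lemma}

\begin{proof}
First consider a single expansion $xt^mz\to xt^nz$. If $t$ does not contain $\#$, the expansion takes place inside one field and we take all $s_p=0$.

Otherwise let $k\geqslant1$ and $K$ be the numbers of occurrences of $\#$ in $t$ and in $xt^2$, respectively. For $i\geqslant2$, the words $xt^iz$ and $xt^{i+1}z$ have the same first $K$ fields. If $p>K$, the $(p-1)$-st letter $\#$ of $xt^{i+1}z$ lies to the right of the prefix $xt$. Deleting the first copy of $t$ therefore shows that field $p$ of $xt^{i+1}z$ equals field $p-k$ of $xt^iz$. Applying this $d$ times, we find $v_p=u_{p-s_p}$, where
\[
s_p=\begin{cases}0&\text{if $p\leqslant K$,}\\ k\min\bigl(d,\lceil (p-K)/k\rceil\bigr)&\text{if $p>K$.}\end{cases}
\]
These shifts are weakly increasing and at most $kd=N'-N$.

For a longer derivation we compose the maps $p\mapsto p-s_p$. If $N'=N+d$, exactly one root contains $\#$, so the shifts are weakly increasing.
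\end{proof}

\subsection{Copies}
\label{section.copies}

Let $\langle$ and $\rangle$ be two letters which are not in $A$. The next proposition is the source of all copying in this paper.

\begin{proposition}
\label{proposition.copies}
Let $u_1,\ldots,u_m\in A^\star$, and let $y$ be a word in which $\rangle$ occurs $K>m$ times. Then $\langle u_1\rangle\cdots\langle u_m\rangle\preceq y$ if and only if $K\equiv m\pmod d$ and there are $v,y_1,\ldots,y_K\in A^\star$ with
\[
y=\langle y_1\rangle\cdots\langle y_K\rangle\qquad\text{and}\qquad u_i\preceq v\preceq y_j\quad\text{for all $i,j$.}
\]
\end{proposition}

\begin{proof}
If the conditions hold, then $\langle u_1\rangle\cdots\langle u_m\rangle\preceq\langle v\rangle^m\preceq\langle v\rangle^K\preceq y$ by~\eqref{equation.powers}.

Conversely, take a derivation of $y$ and consider the first expansion whose root $t$ contains a bracket. It exists since $K>m$, and it is applied to a word $\langle v_1\rangle\cdots\langle v_m\rangle$ with $u_i\preceq v_i$. The factor $t^m$ contains all $m$ occurrences of one of the two brackets. Since $m\geqslant2$, it also contains the other bracket, and hence all $m$ occurrences of that one. Thus $t^m$ is the whole word, and $v_1,\ldots,v_m$ are all equal to one word $v$.

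We now have $\langle v\rangle^m\preceq y$. By Lemma~\ref{lemma.fields} with $\rangle$ as the separator, each field of $y$ is a descendant of $\langle v$. By Remark~\ref{remark.rare} it has the form $\langle y_j$ with $v\preceq y_j$, and $K\equiv m\pmod d$.
\end{proof}

\subsection{Bits}
\label{section.bits}

Over the alphabet $\{a,b,c\}$ let
\[
\ell=a^mcb^m,\qquad \ell_a=a^ncb^m,\qquad \ell_b=a^mcb^n,
\]
and define
\[
P=\ell^m\ell_a,\qquad Q=\ell_b\ell^m,\qquad
g_0=\ell_b\ell^{m-1}\ell_a,\qquad g_1=\ell_b\ell^{n-1}\ell_a,\qquad g_*=(a^ncb^n)^{n+1}.
\]
We think of $g_0$ and $g_1$ as the two values of a bit, and of $g_*$ as a bit whose value has been forgotten.

\begin{example}
For the rule $t^2\to t^3$ we have
\[
\begin{aligned}
P&=aacbb\;aacbb\;aaacbb, &\qquad g_0&=aacbbb\;aacbb\;aaacbb,\\
Q&=aacbbb\;aacbb\;aacbb, & g_1&=aacbbb\;aacbb\;aacbb\;aaacbb.
\end{aligned}
\]
To reach $g_1$ from $P$, first expand $(aacbb)^2$ and then the first $bb$. Although $g_0\sim g_1$, neither word is a descendant of the other, as the next lemma shows.
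\end{example}

\begin{lemma}
\label{lemma.bits}
Let $j\in\{0,1\}$.
\begin{enumerate}
\item We have $P\preceq g_j$, $Q\preceq g_j$ and $g_j\preceq g_*$.
\item If $P\preceq g$, $Q\preceq g$ and $g\preceq g_j$, then $g=g_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\ell\to\ell_b$, we have $P\to g_0$ and $P\to\ell^n\ell_a\to g_1$. The argument for $Q$ is symmetric. Furthermore $g_1\preceq g_*$ and $g_0\preceq(a^ncb^n)^{m+1}\to g_*$. This proves (1).

For (2), note that having the factor $a^n$ is preserved by an expansion $xt^mz\to xt^nz$. Indeed, an occurrence of $a^n$ either lies in $xt^m$, or lies in $t^mz$, or contains $t^m$, and in the last case $t$ is a power of $a$. The same holds for $b^n$. So every common descendant of $P$ and $Q$ contains both $a^n$ and $b^n$.

Suppose $g\neq g_j$, and let $xt^mz\to xt^nz=g_j$ be the last step of a derivation from $g$. If $t$ does not contain $c$, then $t^n\in b^\star a^\star$, so $t$ is a power of $a$ or of $b$. The maximal runs of $a$ in $g_j$ have length $m$, except for one of length $n$, and likewise for $b$. Hence $xt^mz$ lacks $a^n$ or $b^n$, a contradiction.

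If $t$ contains $c$, consider the factors of $g_j$ that lead from one letter $c$ to the next. Since $n\geqslant3$, each of them that occurs in $t^n$ occurs there at least twice. But the first one, $cb^na^mc$, and the last one, $cb^ma^nc$, occur only once in $g_j$. So $t^n$ contains neither the first nor the last letter $c$ of $g_j$. At most $n-1$ letters $c$ remain, which is again a contradiction.
\end{proof}

\subsection{Rows}
\label{section.rows}

We group bits into cells. A cell holds sixteen bits, each written twice. Let $e_1,\ldots,e_{31}$ and $\#$ be new letters, and for words $h_1,\ldots,h_{32}$ over $\{a,b,c\}$ put
\[
\cell(h_1,\ldots,h_{32})=h_1e_1h_2e_2\cdots e_{31}h_{32}.
\]
We call this word a \defn{cell} with \defn{entries} $h_1,\ldots,h_{32}$. By Remark~\ref{remark.rare}, the descendants of a cell are the cells obtained by replacing each entry by a descendant. Let
\[
U=\bigl(\cell(P,\ldots,P)\,\#\bigr)^{2m}\qquad\text{and}\qquad V=\bigl(\cell(Q,\ldots,Q)\,\#\bigr)^{2m}.
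\]

\begin{definition}[Seed]
A common descendant of $U$ and $V$ is called \defn{admissible}. The \defn{seed} is the word
\[
W=\langle U\rangle\langle V\rangle^{m-1}
\]
over the alphabet $\Sigma=\{a,b,c,e_1,\ldots,e_{31},\#,\langle,\rangle\}$.
\end{definition}

By Lemma~\ref{lemma.fields}, each field of an admissible word is a cell whose entries are common descendants of $P$ and $Q$. Hence Lemma~\ref{lemma.bits}(2) applies to all of these entries.

Regard $\{0,1,*\}^{16}$ as an alphabet, and define a morphism $\row$ on words over this alphabet by
\[
\row(\gamma)=\cell(g_{\gamma_1},\ldots,g_{\gamma_{16}},g_{\gamma_1},\ldots,g_{\gamma_{16}})\,\#
\qquad\text{for $\gamma\in\{0,1,*\}^{16}$.}
\]

\begin{remark}
\label{remark.rows}
Equation~\eqref{equation.powers} and Lemma~\ref{lemma.bits}(1) give the following.
\begin{enumerate}
\item If $|z|\geqslant 2m$ and $|z|\equiv 2m\pmod d$, then $\row(z)$ is admissible.
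\item If $z'$ arises from $z$ by changing some coordinates of some letters to $*$, and $z'\preceq z''$, then $\row(z)\preceq\row(z'')$.
\end{enumerate}
\end{remark}

We need a converse to the second statement, because a root can begin in the middle of a cell.

\begin{definition}[Projection]
Let $I\subseteq\{1,\ldots,16\}$. An admissible word $v$ is \defn{$I$-exact} if, in each of its cells and for each $i\in I$, the entries $i$ and $16+i$ are both $g_0$ or both $g_1$. Each cell then determines a vector in $\{0,1\}^I$. The word formed by these vectors is the \defn{projection} $\pi_I(v)$.
\end{definition}

\begin{proposition}
\label{proposition.projection}
Suppose that $v$ is admissible, $v\preceq y$, and $y$ is $I$-exact. Then $v$ is $I$-exact and $\pi_I(v)\preceq\pi_I(y)$.
\end{proposition}

\begin{proof}
Descendants of admissible words are admissible, so by induction we may assume $v\to y$. If the root does not contain $\#$, each entry of $y$ is a descendant of the corresponding entry of $v$. By Lemma~\ref{lemma.bits}(2), the word $v$ is $I$-exact and $\pi_I(v)=\pi_I(y)$.

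Otherwise write the root as $t=t_0\#t_1\#\cdots\#t_k$, where no $t_i$ contains $\#$. Then $C=t_kt_0$ is a cell of $v$. Let $T$ denote the possibly empty sequence of cells $t_1,\ldots,t_{k-1}$. The sequences of cells of $v$ and $y$ are
\[
\cdots C'\,T\,(C\,T)^{m-1}\,C''\cdots\qquad\text{and}\qquad\cdots C'\,T\,(C\,T)^{n-1}\,C''\cdots,
\]
where $C'$ ends with $t_0$ and $C''$ begins with $t_k$. The cell $C''$ may be missing if $t_k=\varepsilon$. Every cell of $v$ is a cell of $y$, so $v$ is $I$-exact.

The letter $e_{16}$ of $C$ lies in $t_0$ or in $t_k$. In the first case $C'$ and $C$ share their last sixteen entries, so they have the same projection. Then the projection of $(CT)^m$ in $\pi_I(v)$ is replaced by the projection of $(CT)^n$ in $\pi_I(y)$. In the second case $C''$ exists and shares its first sixteen entries with $C$, and the same holds with $TC$ in place of $CT$.
\end{proof}

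\subsection{Binary encodings}
\label{section.binary}

We now give a condition under which a morphism embeds the derivation order.

\begin{definition}[Faithful morphism]
A morphism $\theta$ is \defn{faithful} if the images of the letters have a common length $L\geqslant1$ and the following two conditions hold.
\begin{enumerate}
\item If $t^3$ is a factor of some $\theta(v)$, then $L$ divides $|t|$.
\item There are $1\leqslant L',L''\leqslant L$ with $L'+L''\leqslant L+1$, such that the images of distinct letters have distinct prefixes of length $L'$ and distinct suffixes of length $L''$.
\end{enumerate}
\end{definition}

\begin{lemma}
\label{lemma.faithful}
If $\theta$ is faithful, then $\theta(u)\preceq\theta(v)$ if and only if $u\preceq v$.
\end{lemma}

\begin{proof}
Since $\theta$ is injective and preserves $\preceq$, it suffices to show the following: if $\theta(v)=xt^nz$ with $t\neq\varepsilon$, then $xt^mz=\theta(v')$ for some $v'\to v$. We have $|t|=kL$ for some $k\geqslant1$. Let $r$ be the remainder of $|x|$ modulo $L$. If $r=0$, then $x$, $t$ and $z$ are images under $\theta$ and we are done.

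Otherwise $t^n$ begins with the last $L-r$ letters of a block and ends with the first $r$ letters of a block, where the blocks are the images of the letters of $v$. We have $r\geqslant L'$ or $L-r\geqslant L''$. If $r\geqslant L'$, the last block meeting $t^n$ equals the block $k$ places earlier. Hence the prefix $s$ of $t$ of length $L-r$ is also a prefix of $z$. Writing $t=st'$ and $z=sz'$, we get $xt^iz=(xs)(t's)^iz'$ for all $i$, which reduces us to $r=0$. The case $L-r\geqslant L''$ is symmetric.
\end{proof}

\begin{proposition}
\label{proposition.binary}
For every finite alphabet $A$ there is a morphism $\theta\colon A^\star\to\{0,1\}^\star$ such that $\theta(u)\preceq\theta(v)$ if and only if $u\preceq v$.
\end{proposition}

\begin{proof}
We compose two faithful morphisms. Let $A=\{1,\ldots,k\}$ and define $\theta_1\colon A^\star\to\{0,1,2\}^\star$ by
\[
\theta_1(j)=2\,\tau_j\tau_{j+1}\cdots\tau_{j+4k-1}.
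\]
A non-empty cube in $\theta_1(v)$ must contain the letter $2$, so the length of its root is divisible by $L=4k+1$. Two factors of length $2k$ of the Thue--Morse word which start at distinct positions less than $k$ apart are different, since otherwise they would produce a cube. So $\theta_1$ is faithful with $L'=2k+1$ and $L''=2k$.

The second morphism is that of Brandenburg~\cite{Brandenburg.1983}:
\[
\theta_2(0)=001011,\qquad\theta_2(1)=001101,\qquad\theta_2(2)=011001.
\]
Condition (2) holds with $L'=4$ and $L''=3$. To check (1), write $\theta_2(v)=x_1x_2\ldots$ with $x_i\in\{0,1\}$. This word has no factor $111$. Moreover $x_i=1$ if $i\equiv0\pmod3$, and $x_i=0$ if $i\equiv1\pmod6$. If $i\equiv2\pmod6$ and $x_{i+2}=0$, then $x_i\neq x_{i+3}$.

Suppose that a cube with a root of length $p\geqslant1$ occupies an interval $J$ of positions. If $3\nmid p$, then one of $i$, $i+p$, $i+2p$ is divisible by $3$ for every $i$. So the cube consists of ones, which is impossible.

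Now let $p\equiv3\pmod6$. Every position of $J$ congruent to $4$ modulo $6$ is at distance $p$ from a position of $J$ congruent to $1$, so it carries $0$. Hence $x_i\neq x_{i+3}$ whenever $i,i+3\in J$ and $i\equiv2\pmod6$. Let $i_0$ be the first position of $J$ congruent to $2$ modulo $3$. For $i=i_0,i_0+3,\ldots,i_0+p-3$, the pairs $(i,i+3)$ and $(i+p,i+p+3)$ lie in $J$ and carry the same letters. One of them starts at a position congruent to $2$ modulo $6$, so $x_i\neq x_{i+3}$. Since $p/3$ is odd, we obtain $x_{i_0}\neq x_{i_0+p}$, a contradiction.

Thus $6\mid p$ and $\theta_2$ is faithful. By Lemma~\ref{lemma.faithful} we may take $\theta=\theta_2\circ\theta_1$.
\end{proof}

\section{Applications}
\label{section.applications}

We now reduce two classical problems to the language of the seed $W$. In both reductions we use the constant $M=3md$.

\subsection{Post's correspondence problem}
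\label{section.post}

An instance of Post's correspondence problem is a pair of non-erasing morphisms $f,f'\colon B^\star\to\{0,1\}^\star$. A solution is a word $s\neq\varepsilon$ with $f(s)=f'(s)$. The existence of a solution is undecidable~\cite{Post.1946}. We first restate the problem so that equality may be replaced by $\sim$.

Let $D=\{0,1\}\times\{1,2,3\}$. For $x\in D^\star$, let $\bit(x)$ and $\tg(x)$ be the words of first and second components. With $\mu$ as in~\eqref{equation.mu}, define two subsets of $(D^\star)^4$ by
\[
\begin{split}
\mathcal{A}&=\{(x,x,x,x)\mid \text{$\tg(x)$ begins with $1$}\},\\
\mathcal{B}&=\{(x_1,x_2,x_3,x_4)\mid \text{$\tg(x_2)$ is a prefix of $\mu(\tg(x_1))$, and}\\
&\hspace{3.3cm}\text{$\bit(x_3)=f(s)$ and $\bit(x_4)=f'(s)$ for some $s\in B^\star$}\}.
\end{split}
\]

\begin{lemma}
\label{lemma.post}
If the instance has a solution, then $\mathcal{A}\cap\mathcal{B}\neq\emptyset$. Conversely, if $(x,x,x,x)\in\mathcal{A}$ and $(x_1,x_2,x_3,x_4)\in\mathcal{B}$ satisfy $x\sim x_j$ for all $j$, then the instance has a solution.
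\end{lemma}

\begin{proof}
Let $\omega$ be the fixed point of $\mu$. Given a solution $s$, choose $x$ such that $\bit(x)=f(s)$ and $\tg(x)$ is a prefix of $\omega$. Then $(x,x,x,x)\in\mathcal{A}\cap\mathcal{B}$.

For the converse, note that $\tg(x)\sim\tg(x_1)\sim\tg(x_2)$. Let $\sigma$ be the longest common prefix of $\tg(x)$ and $\omega$. It begins with $1$, so $\mu(\sigma)$ is a strictly longer prefix of $\omega$. By Lemma~\ref{lemma.prefix}, $\sigma$ is a prefix of $\tg(x_1)$. Hence $\mu(\sigma)$ and $\tg(x_2)$ are both prefixes of $\mu(\tg(x_1))$. If $\mu(\sigma)$ were a prefix of $\tg(x_2)$, it would be a prefix of $\tg(x)$, contrary to the choice of $\sigma$. So $\tg(x_2)$ is a prefix of $\mu(\sigma)$, and $x_2$ is square-free. Lemma~\ref{lemma.prefix} now gives $x=x_2=x_3=x_4$. Thus $f(s)=f'(s)\neq\varepsilon$ for some $s$.
\end{proof}

Both $\mathcal{A}$ and $\mathcal{B}$ are \defn{rational}, that is, they are built from finite subsets of the monoid $(D^\star)^4$ by union, product and Kleene star. This is clear for $\mathcal{A}$. For $\mathcal{B}$, the pairs $(f(s),f'(s))$ form the star of a finite set, and the pairs consisting of a word and a prefix of its image under $\mu$ form the set
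\[
\{(\varepsilon,\varepsilon)\}\;\cup\;\{(i,\mu(i))\}^\star\,\{(i,\sigma)\mid\text{$\sigma$ is a prefix of $\mu(i)$}\}\,\{(i,\varepsilon)\}^\star,
\]
where $i$ ranges over $\{1,2,3\}$. Supplying the missing components of the letters in all possible ways keeps finite sets finite. Then $\mathcal{B}$ is the product of the two resulting sets, placed in the appropriate coordinates.

Next we write tuples as words with four tracks. Let $\square$ be a blank letter. For a word $\alpha$ over an alphabet of $4$-tuples, let $\alpha^{(j)}$ be its $j$-th track. The monoid $(D^\star)^4$ is generated by the tuples with one letter $\xi\in D$ in some coordinate $j$ and $\varepsilon$ elsewhere. Represent such a generator by the word of length $M$ whose $j$-th track is $\square^m\xi\,\square^{M-m-1}$ and whose other tracks are blank. Substituting these words into rational expressions for $\mathcal{A}$ and $\mathcal{B}$ gives regular languages $R_{\mathcal{A}}$ and $R_{\mathcal{B}}$ over $(D\cup\{\square\})^4$. They can be computed from the instance, and erasing the blanks on each track maps them onto $\mathcal{A}$ and $\mathcal{B}$.

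\begin{remark}
\label{remark.blanks}
A track of a word in $R_{\mathcal{A}}$ or $R_{\mathcal{B}}$ which represents $\xi_1\cdots\xi_r$ with $r\geqslant1$ has the form
\[
\square^{k_0}\xi_1\square^{k_1}\cdots\xi_r\square^{k_r}.
\]
All $k_i$ are at least $m$. Modulo $d$ we have $k_0\equiv m$, $k_r\equiv-m-1$, and $k_i\equiv-1$ for $0<i<r$. By~\eqref{equation.powers}, two tracks representing the same non-empty word have a common descendant.
\end{remark}

\begin{theorem}
\label{theorem.undecidable}
It is undecidable whether a given regular language $R\subseteq\Sigma^\star$ meets $\mathcal{L}(W)$.
\end{theorem}

\begin{proof}
Let $E$ consist of $D$, the blank $\square$, and two further letters $[$ and $]$. Since $|E|=9$, we may identify $E$ with a subset of $\{0,1\}^4$, and $E^4$ with a subset of $\{0,1\}^{16}$. Let $I_j$ be the four coordinates of track $j$, and let $I=\{1,\ldots,16\}$. In a word over $E^4$, a square bracket stands for the letter carrying that bracket on all four tracks. For $y\in E^\star$, let $\row_j(y)$ be the image under $\row$ of the word with $y$ on track $j$ and $*$ in all other coordinates.

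Given an instance of Post's correspondence problem, let $R$ consist of all words
\begin{equation}
\label{equation.test}
\bigl\langle\row([\alpha][\beta_2]\cdots[\beta_m])\bigr\rangle\,
\langle\row_1(y_1)\rangle\,\langle\row_2(y_2)\rangle\,\langle\row_3(y_3)\rangle\,\langle\row_4(y_4)\rangle\;y',
\end{equation}
where $\alpha\in R_{\mathcal{A}}$, $\beta_2,\ldots,\beta_m\in R_{\mathcal{B}}$, each $y_j\in E^\star$ contains the letter $]$ exactly $n$ times, and $y'\in\Sigma^\star$ contains $\rangle$ at least $m$ times. This language is regular and can be computed from the instance. We claim that it meets $\mathcal{L}(W)$ if and only if the instance has a solution.

Suppose there is a solution. By Lemma~\ref{lemma.post} there are $\alpha\in R_{\mathcal{A}}$ and $\beta\in R_{\mathcal{B}}$ representing the same tuple. Let $z=[\alpha][\beta]^{m-1}$ and $v=\row(z)$. The lengths of $\alpha$ and $\beta$ are divisible by $d$, so $v$ is admissible by Remark~\ref{remark.rows}(1). By Remark~\ref{remark.blanks}, the tracks $\alpha^{(j)}$ and $\beta^{(j)}$ have a common descendant $\eta_j$. Put $y_j=[\eta_j]^n$. Then $z^{(j)}\preceq[\eta_j]^m\to y_j$, and Remark~\ref{remark.rows}(2) gives $v\preceq\row_j(y_j)$. Take all $\beta_i=\beta$ and $y'=\langle v\rangle^k$, where $k\geqslant m$ and $k+5\equiv m\pmod d$. By Proposition~\ref{proposition.copies}, the word~\eqref{equation.test} lies in $\mathcal{L}(W)$.

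Conversely, suppose that a word~\eqref{equation.test} lies in $\mathcal{L}(W)$. By Proposition~\ref{proposition.copies}, its first five rows are descendants of one admissible word $v$. The first of these rows is $I$-exact, and $\row_j(y_j)$ is $I_j$-exact. By Proposition~\ref{proposition.projection}, the word $z=\pi_I(v)$ is defined, and
\[
z^{(j)}\preceq[\alpha^{(j)}][\beta_2^{(j)}]\cdots[\beta_m^{(j)}]\qquad\text{and}\qquad z^{(j)}=\pi_{I_j}(v)\preceq y_j
\]
for each $j$. In the first relation each square bracket occurs only $m<n$ times on the right. So by Remark~\ref{remark.rare} we have $z^{(j)}=[u_1]\cdots[u_m]$, where no $u_i$ contains a bracket, $u_1\preceq\alpha^{(j)}$ and $u_2\preceq\beta_2^{(j)}$. Now apply Proposition~\ref{proposition.copies}, with square brackets, to the second relation. It shows that $u_1$ and $u_2$ have a common descendant. Hence $\alpha^{(j)}\sim\beta_2^{(j)}$ for all $j$. Erasing the blanks preserves $\sim$, so Lemma~\ref{lemma.post} yields a solution.
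\end{proof}

\subsection{Satisfiability}
\label{section.sat}

The same seed also has a hard membership problem.

\begin{theorem}
\label{theorem.np}
The language $\mathcal{L}(W)$ is NP-hard under polynomial-time many-one reductions.
\end{theorem}

\begin{proof}
We reduce from the NP-complete problem 3-SAT~\cite{GJ.1979}. Consider a formula with $r$ clauses of three literals each. Number the occurrences of literals by $1,\ldots,3r$, so that clause $j$ consists of occurrences $3j-2$, $3j-1$ and $3j$. Put
\[
p_i=iM\qquad\text{and}\qquad N=(3r+1)M+2m.
\]
We use only the first three of the sixteen coordinates, and the others are always $*$. The second and third coordinates of a letter are its \defn{data}. A letter is \defn{free} if all its coordinates are $*$. Define the following words.
\begin{itemize}
\item The \defn{frame} has length $N$, and its letter at position $p$ has first coordinate $\tau_p$. Its data are $(*,*)$ at the positions $p_i$, they are $(0,0)$ at the positions $p_i\pm d$, and they are $(0,1)$ elsewhere.
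\item For each clause $j$, the \defn{clause word} has length $N+2M$. All its letters are free, except for the letter $(*,1,1)$ at position $p_{3j}$.
\item For each pair $i<i'$ of occurrences of complementary literals, the \defn{conflict word} has length $N+d$. All its letters are free, except for the letters $(*,0,0)$ at positions $p_i$ and $p_{i'}+d$.
\end{itemize}
List these words as $z_1,\ldots,z_K$, repeating the frame until $K>m$ and $K\equiv m\pmod d$. The word $y=\langle\row(z_1)\rangle\cdots\langle\row(z_K)\rangle$ can be computed in polynomial time. By Proposition~\ref{proposition.copies}, it lies in $\mathcal{L}(W)$ if and only if there is an admissible $v$ with $v\preceq\row(z_k)$ for all $k$.

Suppose the formula has a satisfying assignment. Obtain $z$ from the frame by setting the data at $p_i$ to $(1,1)$ if occurrence $i$ is true and to $(0,0)$ if it is false. Then $v=\row(z)$ is admissible. We check that $v\preceq\row(z_k)$ by Remark~\ref{remark.rows}(2). This is clear for the frame. In the remaining cases we keep the data at one or two positions of $z$ and change all other coordinates to $*$. The result begins and ends with at least $m$ free letters, so by~\eqref{equation.powers} any multiple of $d$ free letters can be added at either end.
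\begin{itemize}
\item For clause $j$, choose a true occurrence $i$ in it and keep the data at $p_i$. Add $p_{3j}-p_i$ free letters at the beginning and $2M-(p_{3j}-p_i)$ at the end.
\item For a complementary pair $i<i'$ with $i$ false, keep the data at $p_i$ and $p_{i'}+d$, and add $d$ free letters at the end. If instead $i'$ is false, keep the data at $p_i-d$ and $p_{i'}$, and add $d$ free letters at the beginning.
\end{itemize}

Conversely, suppose that an admissible $v$ exists. By Proposition~\ref{proposition.projection} applied to the frame, $\pi_{\{1\}}(v)\preceq\tau_1\cdots\tau_N$. The word on the right is cube-free and $n\geqslant3$, so equality holds and $v$ has exactly $N$ cells. Say that a cell has data $(\gamma,\gamma')$ if its second and third entries are $g_\gamma$ and $g_{\gamma'}$. By Lemmas~\ref{lemma.fields} and~\ref{lemma.bits}(2), the word $v$ has the same data as the frame at every position other than the $p_i$. Call occurrence $i$ selected if $v$ has data $(1,1)$ at $p_i$.

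Apply the same two lemmas to the clause word of clause $j$. They show that $v$ has data $(1,1)$ at some position between $p_{3j}-2M=p_{3j-2}$ and $p_{3j}$. So every clause contains a selected occurrence.

Now apply them to the conflict word of $i<i'$. There are shifts $0\leqslant s\leqslant s'\leqslant d$ such that $v$ has data $(0,0)$ at $p_i-s$ and at $p_{i'}+d-s'$. The data strictly between $p_i-d$ and $p_i$ are $(0,1)$. So if $i$ is selected, then $s=d$. This forces $s'=d$, and $i'$ is not selected. Hence the selected literals can all be made true, and the formula is satisfiable.
\end{proof}

\subsection{Two letters}
\label{section.main}

We can now answer Leupold's question.

\begin{theorem}
\label{theorem.main}
For all integers $2\leqslant m<n$ there is a word $w\in\{0,1\}^\star$ whose idempotency language $\mathcal{L}(w)$ under the rule $t^m\to t^n$ has the following properties.
\begin{enumerate}
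\item It is undecidable whether a given regular language meets $\mathcal{L}(w)$.
\item $\mathcal{L}(w)$ is NP-complete.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\theta$ be the morphism of Proposition~\ref{proposition.binary} for the alphabet $\Sigma$, and let $w=\theta(W)$. Then $y\in\mathcal{L}(W)$ if and only if $\theta(y)\in\mathcal{L}(w)$. In particular, a regular language $R$ meets $\mathcal{L}(W)$ if and only if the regular language $\theta(R)$ meets $\mathcal{L}(w)$. So (1) follows from Theorem~\ref{theorem.undecidable}, and NP-hardness follows from Theorem~\ref{theorem.np}. Every expansion increases the length, so a derivation of $y$ consists of at most $|y|$ words of length at most $|y|$. Hence $\mathcal{L}(w)$ is in NP.
\end{proof}

\begin{corollary}
Let $2\leqslant m<n$. All idempotency languages over $A$ for the rule $t^m\to t^n$ are regular if and only if $|A|\leqslant1$. If $|A|\geqslant2$, one of them is neither indexed nor multiple context-free, and in particular not context-free.
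\end{corollary}

\begin{proof}
Over one letter, $\mathcal{L}(a^k)$ is $\{a^k\}$ if $k<m$ and $a^k(a^d)^\star$ otherwise. For $|A|\geqslant2$ take the word $w$ of Theorem~\ref{theorem.main}. Expansions introduce no new letters, so $\mathcal{L}(w)$ does not depend on the ambient alphabet. The indexed languages~\cite{Aho.1968} and the multiple context-free languages~\cite{SMFK.1991} are effectively closed under intersection with regular languages and have a decidable emptiness problem. By Theorem~\ref{theorem.main}(1), $\mathcal{L}(w)$ belongs to neither class.
\end{proof}

\begin{remark}
For $m\geqslant3$ the class of $w$ under $\sim$ is a regular language~\cite{Guba.1993,LS.2001}. So for the word $w$ of Theorem~\ref{theorem.main}, one can decide whether a given regular language is reachable when the rule is used in both directions, but not when it is used only to lengthen powers.
\end{remark}

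\end{document}
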